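\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\bar x}
\newcommand{\bg}{\bar g}
\newcommand{\Xbar}{\overline{X}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Concentration of sample paths near a stable slow manifold:\\
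a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study slow--fast stochastic differential equations near a uniformly
asymptotically stable slow manifold. A theorem of Berglund and Gentz bounds,
from above and from below, the probability that a path leaves an ellipsoidal
layer around the manifold. We give a short proof of all three parts of this
theorem in its original setting. An adapted integrating factor turns the
deviation from the manifold into a single martingale, with errors that are
uniform in time. The upper bounds then follow from a Gaussian tail estimate,
and the lower bound from the probability that Brownian motion meets a straight
line. Neither a reference solution nor an induction over time intervals is
needed, and the prefactor of the upper bound becomes linear in time instead of
quadratic.
\end{abstract}

{\small 2020 {\it Mathematics Subject Classification.\/}
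60H10, 34E15 (primary), 60G44 (secondary).}

\section{Introduction}

In a slow--fast system
\begin{equation}\label{i1}
\eps\dot x=f(x,y,\eps),\qquad \dot y=g(x,y,\eps),
\end{equation}
the variable $x$ has time to relax before $y$ has moved appreciably. If $x$
relaxes to a stable equilibrium $x^\star(y)$, solutions stay close to the graph
of $x^\star$, the \emph{slow manifold}, as shown by Tihonov~\cite{Tihonov}.
Fenichel~\cite{Fen71,Fen79} explained this by the presence of a nearby
invariant graph $x=\bx(y,\eps)$, the \emph{adiabatic manifold}.

Noise destroys the invariance. For the system
\begin{equation}\label{sde}
\begin{split}
\dd x_t&=\frac1\eps f(x_t,y_t,\eps)\,\dd t
+\frac{\sigma}{\sqrt\eps}F(x_t,y_t,\eps)\,\dd W_t,\\
\dd y_t&=g(x_t,y_t,\eps)\,\dd t+\rho\sigma\,G(x_t,y_t,\eps)\,\dd W_t,
\end{split}
\end{equation}
one asks instead how large the deviation $\xi_t=x_t-\bx(y_t,\eps)$ becomes.
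Large-deviation theory~\cite{FW} addresses such questions as $\sigma\to0$.
Berglund and Gentz~\cite[Theorem~2.4]{BG} gave an answer for finite noise
intensity; see also~\cite[Theorem~5.1.6]{BGbook}. They constructed a layer
$\cB(h)$ of width of order $h$, shaped by the covariance of the linearized
equation, and proved upper and lower bounds on the probability of leaving it,
both with an exponent close to $h^2/2\sigma^2$.

Their proof has three stages. On times of order $1$, the path is compared with a
deterministic reference solution. The fast deviation is split into three terms
and the slow deviation into four, and these are estimated separately. On longer
times the path drifts away from the reference solution, which therefore has to
be restarted. This requires the Markov property, an additional endpoint
estimate, an integration-by-parts lemma and a coupled induction. A third stage
deals with initial conditions off the manifold.

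We know of no other proof of the full statement. Exponential Lyapunov
functions~\cite{Kushner,ST} give short proofs of related upper bounds. Recent
examples are the work of Wu~\cite{Wu}, for $f$ of class $\cC^4$ and noise acting
only on $y$, and that of Liu et al.~\cite{LJC,LMYC}, for deviations from a
trajectory under a contraction hypothesis. These results do not concern the
exponent $h^2/2\sigma^2$ for $\cB(h)$. A direct use of the quadratic form
defining $\cB(h)$ as a Lyapunov function meets two obstacles: the form is only
$\cC^1$ in $y$, and its dissipation vanishes in some directions if the noise is
degenerate.

In this work we replace the three stages by one identity. First we subtract a
small Ornstein--Uhlenbeck process from $y_t$, which leaves a differentiable
process $z_t$. Then we multiply $\xi_t$ by the matrix that transports it to a
final time $T$ along the deterministic orbit \emph{starting from the current
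point} $z_t$. This matrix is adapted. It hardly depends on $z_t$ when $T$ is
far away, because the fast contraction dominates any separation of slow orbits.
The product rule now shows that the product is close to a martingale with known
bracket, however large $T$ may be (Proposition~\ref{prop_key}). All parts of the
theorem follow from this.

The ingredients have precedents. The layer, the time grid of mesh $\Delta\eps$
and the exponentially shrinking layer for general initial conditions come
from~\cite{BG}. Subtracting an Ornstein--Uhlenbeck process is a standard device,
see for instance~\cite{CF}. Running the unperturbed flow from the current state
for the remaining time is the idea behind the Alekseev--Gr\"obner
formula~\cite{Alekseev} and its stochastic versions~\cite{HHJM,DS}.
Lemma~\ref{l_tail} is an instance of the method of mixtures~\cite{RS,HKZ}, and a
spherical mixture is combined with a time grid in~\cite{LJC,LMYC}. Replacing a
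square-root boundary by a tangent is also classical~\cite{Lerche}.

Section~\ref{sec_results} states the theorem and compares it with the original
formulation. Section~\ref{sec_proofs} contains the proof. The further results
of~\cite{BG}, on the spreading of the slow variable and on bifurcations, are not
treated here.

\section{Results}\label{sec_results}

\subsection{Preliminaries}

The coefficients of~\eqref{sde} are defined for $(x,y)$ in an open set
$\cD\subset\R^n\times\R^m$ and for small $\eps\ge0$. We assume $f,g\in\cC^2$ and
$F,G\in\cC^1$, all uniformly bounded together with these derivatives. The ratio
$\rho\ge0$ may depend on $\eps$ but stays bounded. The process $W$ is a
$k$-dimensional Brownian motion, the filtration satisfies the usual conditions,
and $(x_t,y_t)$ is the continuous strong solution with a deterministic initial
condition. From now on the argument $\eps$ is omitted. Our notation is as
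follows.
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean norm or the induced norm of a linear or
multilinear map. Symmetric matrices are ordered as quadratic forms.
\item $[M]$ is the bracket of a continuous local martingale $M$. It is a matrix
if $M$ is a vector.
\item $\cO(u)$ is a quantity of norm at most a deterministic constant times $u$.
Constants depend only on the bounds just mentioned and on the numbers $d,L$ of
Assumption~\ref{ass}.
\end{itemize}

\subsection{Deterministic stable case}

Let $x^\star(y)$, for $y$ in a Borel set $\cD_0$, be a uniformly asymptotically
stable slow manifold. This means that $f(x^\star(y),y)=0$ at $\eps=0$, and that
the real parts of the eigenvalues of $\partial_xf$ at these points have a
negative upper bound. By Fenichel's theorem~\cite{Fen71,Fen79}, such a manifold
of a $\cC^r$ system persists for small $\eps$ as a locally invariant $\cC^r$
graph, with derivatives bounded uniformly in $\eps$.

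The layer of~\cite{BG} is defined by applying this theorem twice. The first
application, to~\eqref{i1}, gives a $\cC^2$ function $\bx$ with
\begin{equation}\label{inv_x}
\eps\,\partial_y\bx(y)\,\bg(y)=f(\bx(y),y),
\qquad\text{where}\quad \bg(y)=g(\bx(y),y).
\end{equation}
Introduce the $\cC^1$ matrices
\begin{equation}\label{AF}
\begin{split}
A(y)&=\partial_xf(\bx(y),y)-\eps\,\partial_y\bx(y)\,\partial_xg(\bx(y),y),\\
F_0(y)&=F(\bx(y),y)-\rho\sqrt\eps\,\partial_y\bx(y)\,G(\bx(y),y).
\end{split}
\end{equation}
The second application, to the covariance equation
$\eps\dot X=AX+XA^\top+F_0F_0^\top$, $\dot y=\bg(y)$, gives a symmetric $\cC^1$
matrix $\Xbar(y)$ with
\begin{equation}\label{inv_X}
\eps\,\partial_y\Xbar\cdot\bg=A\Xbar+\Xbar A^\top+F_0F_0^\top .
\end{equation}
We record exactly what is used about these objects.

\begin{assump}\label{ass}
There are constants $0<d\le1\le L$ such that, for small $\eps$,
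equations~\eqref{inv_x} and~\eqref{inv_X} hold on
$\cD_1=\{y\colon\dist(y,\cD_0)<3d\}$, and for all $y\in\cD_1$:
\begin{itemize}
\item[(i)] $\|\partial_y\bx\|,\|\partial_{yy}\bx\|,\|\partial_y\Xbar\|\le L$,
and $(\bx(y)+\xi,y)\in\cD$ whenever $\|\xi\|\le d$;
\item[(ii)] $\|\e^{rA(y)}\|\le L\e^{-r/L}$ for all $r\ge0$;
\item[(iii)] $L^{-1}I\le\Xbar(y)\le LI$.
\end{itemize}
\end{assump}

This is the setting of~\cite{BG} with its uniformity conventions written out.
The margin around $\cD_0$ (there called $\cD_0^+(\delta)$) and the bounds~(i)
from Fenichel's theorem are used in the same way in~\cite[Sections~2.3
and~3.1]{BG}. Item~(ii) follows by compactness from the spectral condition,
since $A$ is bounded. Item~(iii) is the explicit hypothesis of their theorem.
It allows $F_0F_0^\top$ to be singular.

\subsection{Random stable case}

Write $\xi_t=x_t-\bx(y_t)$ and $|\xi|_y=\|\Xbar(y)^{-1/2}\xi\|$. The layer is
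\begin{equation}
\cB(h)=\bigl\{(x,y)\colon y\in\cD_0,\ |x-\bx(y)|_y<h\bigr\}.
\end{equation}
Let $\tau_{\cB(h)}$ be the first-exit time of $(x_t,y_t)$ from $\cB(h)$, and
$\tau_{\cD_0}$ that of $y_t$ from $\cD_0$.

\begin{theorem}\label{thm}
Under Assumption~\ref{ass}, there are constants
$\eps_0,\Delta_0,h_0,\delta_0,c,C>0$ such that the following holds for all
positive $\eps\le\eps_0$, $\Delta\le\Delta_0$, $h\le h_0$ and $\gamma<1/2$, all
$\sigma,t>0$ and all $y_0\in\cD_0$.
\begin{itemize}
\item[\rm(a)] \emph{Upper bound.} If $\xi_0=0$, then
\begin{equation}\label{thm_a}
\fP\{\tau_{\cB(h)}<t\wedge\tau_{\cD_0}\}\le\cC^+(t)\,\e^{-\kappa^+h^2/\sigma^2},
\end{equation}
where
\[
\kappa^+=\gamma\bigl[1-C(h+\Delta)\bigr],\qquad
\cC^+(t)=\Bigl\lceil\frac t{\Delta\eps}\Bigr\rceil
\bigl[(1-2\gamma)^{-n/2}+\e^{m/4}\bigr].
\]
\item[\rm(b)] \emph{Lower bound.} If $\xi_0=0$, then
\begin{equation}\label{thm_b}
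\fP\{\tau_{\cB(h)}<t\}\ge
\frac12\Bigl[1-\frac{4\e^{m/4}}\eps\,\e^{-\kappa^-h^2/\sigma^2}\Bigr]
\e^{-\kappa^-h^2/\sigma^2},
\end{equation}
where
\[
\kappa^-=\frac{1+Ch}2\,\frac{(1+q)^2}{1-q},\qquad q=\e^{-c(t\wedge1)/\eps}.
\]
\item[\rm(c)] \emph{General initial conditions.} If $|\xi_0|_{y_0}\le\delta_0$
and $t\ge t_2\ge t_1:=2\eps|\log h|/c$, then
\begin{equation}\label{thm_c}
\fP\Bigl\{\sup_{t_2\le s\le t\wedge\tau_{\cD_0}}|\xi_s|_{y_s}\ge h\Bigr\}
\le\cC^+(t)\,\e^{-\kappa^+h^2/\sigma^2}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm} implies~\cite[Theorem~2.4]{BG}. In~(a) and~(c), the prefactor
obtained there is
\[
\mathit{const}\,\frac{(1+t)^2}{\Delta\eps}
\bigl[(1-2\gamma)^{-n}+\e^{n/4}+\e^{m/4}\bigr]
\Bigl(1+\frac{h^2}{\sigma^2}\Bigr),
\]
which exceeds $\cC^+(t)$ already for $\mathit{const}=1$. The exponent there is
reduced by two further error terms, one of order $m\eps\rho^2$ and one
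exponentially small. In~(b), the original prefactor is
\[
\mathit{const}\,\Bigl[1-\Bigl(\e^{n/4}+\frac{\e^{m/4}}{\Delta\eps}\Bigr)
\e^{-\kappa^-h^2/2\sigma^2}\Bigr],
\]
which is smaller than ours for $\mathit{const}=1/2$ and $\Delta\le1/4$. The
original exponent is $\frac12[1+O(h)+O(q)]$, where by the convention
of~\cite{BG} the symbol $O(q)$ imposes a bound for $q$ below a fixed threshold.
Our $\kappa^-$ has this form. It cannot stay bounded as $t\to0$, because the
left-hand side of~\eqref{thm_b} then tends to zero for interior points $y_0$.
\end{remark}

Since $\cC^+(t)$ grows linearly, \eqref{thm_a} is informative up to times of
exponential order $\e^{\kappa^+h^2/\sigma^2}$. A quadratic prefactor reaches
only the square root of this time. Note also that our constants involve the
dimensions only through the bounds we have assumed.

\section{Proofs -- Exit from $\cB(h)$}\label{sec_proofs}

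We work in the fast time $s=t/\eps$, keeping the names of all processes and exit
times. A prime denotes $\dd/\dd s$. The system becomes
\[
\dd x_s=f\,\dd s+\sigma F\,\dd W_s,\qquad
\dd y_s=\eps g\,\dd s+\sigma\rho\sqrt\eps\,G\,\dd W_s .
\]
We remove the noise from the slow variable by setting
\begin{equation}\label{eta}
\eta_s=\sigma\rho\sqrt\eps\int_0^s\e^{u-s}G(x_u,y_u)\,\dd W_u,
\qquad z_s=y_s-\eta_s .
\end{equation}
Then $z_0=y_0$, and $z$ is continuously differentiable with
$z_s'=\eps g(x_s,y_s)+\eta_s$.

Let $\delta=|\xi_0|_{y_0}\le\delta_0$, and define
\begin{equation}\label{tau}
\begin{split}
H(s)&=h+K\delta\e^{-cs},\\
\tau&=\tau_{\cD_0}\wedge
\inf\bigl\{s\ge0\colon|\xi_s|_{y_s}\ge H(s)\ \text{ or }\ \|\eta_s\|\ge h\bigr\}.
\end{split}
\end{equation}
The constant $c$ comes from Lemma~\ref{l_P}, and $K\ge1$ is chosen in
Proposition~\ref{prop_upper}. We take $h_0$ and $\delta_0$ so small that
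$H(0)\le d/\sqrt L$. Subject to this condition, no $\cO$-constant depends
on~$K$.

For $s\le\tau$ we have $\|\xi_s\|\le\sqrt L\,H(s)\le d$. The segment from $y_s$
to $z_s$ has length at most $h$ and lies within distance $d$ of $\cD_0$. By
It\^o's formula,
\[
\dd\xi_s=\bigl[f-\eps\,\partial_y\bx\,g+\cO(m\eps\sigma^2)\bigr]\dd s
+\sigma\widehat F_s\,\dd W_s,
\qquad \widehat F_s=F-\rho\sqrt\eps\,\partial_y\bx\,G,
\]
with coefficients evaluated at $(x_s,y_s)$. As a function of $x$, the expression
$f-\eps\,\partial_y\bx\,g$ vanishes at $\bx(y)$ by~\eqref{inv_x}, and its
derivative there is $A(y)$. Expanding in $\xi_s$ and then replacing $y_s$ by
$z_s$, we obtain for $s\le\tau$
\begin{equation}\label{expand}
\begin{gathered}
\dd\xi_s=\bigl[A(z_s)\xi_s+\cO\bigl(H(s)^2+m\eps\sigma^2\bigr)\bigr]\dd s
+\sigma\widehat F_s\,\dd W_s,\qquad
\widehat F_s=F_0(z_s)+\cO(H(s)),\\
z_s'=\eps\bg(z_s)+\cO(H(s)),\qquad
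|\xi_s|_{z_s}=(1+\cO(h))\,|\xi_s|_{y_s}.
\end{gathered}
\end{equation}

\subsection{Reduction to a martingale}

The integrating factor is provided by a deterministic lemma.

\begin{lemma}\label{l_P}
There are a constant $c>0$ and, for small $\eps$, a $\cC^1$ map
$P\colon[0,\infty)\times\cD_1\to\R^{n\times n}$ such that
\begin{gather}
\label{P1}
P(0,z)=\Xbar(z)^{-1/2},\qquad
\|P(r,z)\|+\|\partial_zP(r,z)\|=\cO(\e^{-3cr}),\\
\label{P2}
\partial_rP=\eps\,\partial_zP\cdot\bg(z)+PA(z)
\qquad\text{if }\dist(z,\cD_0)\le d.
\end{gather}
Moreover, the smallest eigenvalue of $P(r,z)\Xbar(z)P(r,z)^\top$ is at most
$\e^{-cr}$.
\end{lemma}

\begin{proof}
Let $\chi\colon\R^m\to[0,1]$ be smooth with gradient $\cO(1)$, equal to $1$
within distance $d$ of $\cD_0$ and to $0$ beyond distance $2d$. The flow
$\varphi_r$ of $\eps\chi\bg$ exists for all $r$ and preserves $\cD_1$, and
$\|\partial_z\varphi_r\|\le\e^{\cO(\eps r)}$. Let $U_z(r,u)$ be the principal
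solution of $\partial_r\xi=A(\varphi_r(z))\xi$, and put
\[
P(r,z)=\Xbar(\varphi_r(z))^{-1/2}\,U_z(r,0).
\]
Differentiating the identity $P(r+u,z)=P(r,\varphi_u(z))\,U_z(u,0)$ at $u=0$
gives~\eqref{P2}.

The decay follows by the usual freezing of coefficients (cf.~\cite{Coppel}). On
an interval of length $\ell=L\log(4L)$, the matrix $A(\varphi_r(z))$ varies by
$\cO(\eps)$. Hence~(ii) and Gronwall's inequality give
$\|U_z(u+\ell,u)\|\le\frac14+\cO(\eps)\le\frac12$. With $4c=(\log2)/\ell$, it
follows that $U_z(r,u)=\cO(\e^{-4c(r-u)})$ for $r\ge u$, and then that
\[
\partial_zU_z(r,0)
=\int_0^rU_z(r,u)\,\partial_z\bigl[A(\varphi_u(z))\bigr]\,U_z(u,0)\,\dd u
=\cO\bigl(r\,\e^{-4cr+\cO(\eps r)}\bigr).
\]
This proves~\eqref{P1}, because
$\Xbar^{-1/2}=\frac2\pi\int_0^\infty(\Xbar+u^2I)^{-1}\dd u$ has a bounded
derivative by~(i) and~(iii).

Finally, $\frac1n\log\det\bigl(P\Xbar(z)P^\top\bigr)$ vanishes at $r=0$. By
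Liouville's formula and~(ii), its derivative in $r$ is
$\frac2n\Tr A(\varphi_r(z))+\cO(\eps)\le-2/L+\cO(\eps)\le-c$. The geometric mean
of the eigenvalues is therefore at most $\e^{-cr}$.
\end{proof}

Fix $T>0$. For $s\le T\wedge\tau$, define the adapted processes
\begin{equation}\label{defM}
\Pi_s=P(T-s,z_s),\qquad
\Sigma_s=\Pi_s\Xbar(z_s)\Pi_s^\top,\qquad
M_s=\int_0^s\Pi_u\widehat F_u\,\dd W_u,
\end{equation}
and keep the martingale $M$ constant after time $T\wedge\tau$.

\begin{prop}\label{prop_key}
Suppose that $m\eps\sigma^2(T\wedge1)\le h^2$. Then, for all $s\le T\wedge\tau$,
\begin{align}
\label{key1}
\sigma M_s&=\Pi_s\xi_s-\Pi_0\xi_0+\cO\bigl(H(T)^2\bigr),\\
\label{key2}
[M]_s&=\Sigma_s-\Sigma_0+\cO\bigl((T\wedge1)H(T)\bigr).
\end{align}
\end{prop}

\begin{proof}
Write $\omega_s=\e^{-3c(T-s)}$, and evaluate $A$, $F_0$ and $\Xbar$ at $z_s$.
Since $z_s'=\eps\bg(z_s)+\cO(H(s))$, the ordinary chain rule, Lemma~\ref{l_P}
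and~\eqref{inv_X} give
\[
\Pi_s'=-\Pi_sA+\cO(\omega_sH(s)),\qquad
\Xbar(z_s)'=A\Xbar+\Xbar A^\top+F_0F_0^\top+\cO(H(s)).
\]
Now apply the product rule, using~\eqref{expand} and $\Pi_s=\cO(\omega_s)$. All
terms containing $A$ cancel:
\begin{align*}
\dd(\Pi_s\xi_s)&=\sigma\,\dd M_s
+\cO\bigl(\omega_s(H(s)^2+m\eps\sigma^2)\bigr)\,\dd s,\\
\Sigma_s'&=\Pi_s\widehat F_s\widehat F_s^\top\Pi_s^\top+\cO(\omega_sH(s)).
\end{align*}
The result follows by integration, because $H(s)\le\e^{c(T-s)}H(T)$ and
$\int_0^T\e^{-c(T-s)}\,\dd s=\cO(T\wedge1)$.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{l_tail}
Let $N$ be a continuous local martingale in $\R^l$ with $N_0=0$. For $T,v,a>0$
and $0<\gamma<1/2$,
\[
\fP\bigl\{\|N_T\|\ge a\sqrt v,\ [N]_T\le vI\bigr\}
\le(1-2\gamma)^{-l/2}\,\e^{-\gamma a^2}.
\]
\end{lemma}

\begin{proof}
Let $E=\{[N]_T\le vI\}$. For $p\in\R^l$, the process
$\exp\bigl(\langle p,N\rangle-\frac12\langle p,[N]p\rangle\bigr)$ is a
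supermartingale, so $\E\bigl(1_E\,\e^{\langle p,N_T\rangle}\bigr)\le\e^{v\|p\|^2/2}$.
Averaging over a centred Gaussian $p$ with covariance $(2\gamma/v)I$ gives
$\E\bigl(1_E\,\e^{\gamma\|N_T\|^2/v}\bigr)\le(1-2\gamma)^{-l/2}$. Now apply
Markov's inequality.
\end{proof}

We first use the lemma to show that $\eta$ is rarely the cause of stopping.

\begin{cor}\label{cor_eta}
There is a constant $c_1\in(0,1/4]$ such that, for all $T>0$,
\begin{equation}\label{pT}
\fP\{\tau\le T,\ \|\eta_\tau\|=h\}\le
R(T):=\lceil T\rceil\exp\Bigl\{\frac m4-\frac{c_1h^2}{\eps\sigma^2(T\wedge1)}\Bigr\}.
\end{equation}
\end{cor}

\begin{proof}
For $j=1,\dots,\lceil T\rceil$, the martingale
$N_s=\sigma\rho\sqrt\eps\int_0^{s\wedge\tau\wedge T}\e^{u-j}G\,\dd W_u$ satisfies
$[N]_j=\cO(\eps\sigma^2(T\wedge1))$. If $j-1\le\tau\le j\wedge T$ and
$\|\eta_\tau\|=h$, then $\|N_j\|=\e^{\tau-j}h\ge h/\e$. Apply Lemma~\ref{l_tail}
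with $\gamma=1/6$, note that $(3/2)^{m/2}\le\e^{m/4}$, and sum over $j$.
\end{proof}

Parts~(a) and~(c) are both contained in the next estimate.

\begin{prop}\label{prop_upper}
There are constants $K,C_1\ge1$ such that, for small enough
$\eps_0,\Delta_0,h_0,\delta_0$,
\begin{equation}\label{upper}
\fP\bigl\{\exists\,s\le(t/\eps)\wedge\tau_{\cD_0}\colon|\xi_s|_{y_s}\ge H(s)\bigr\}
\le\cC^+(t)\exp\Bigl\{-\gamma\bigl[1-4C_1(\Delta+h)\bigr]\frac{h^2}{\sigma^2}\Bigr\}.
\end{equation}
\end{prop}

\begin{proof}
We may assume $m\sigma^2\le2h^2$, since otherwise the right-hand side
exceeds~$1$. For $\eps\le1/2$, Proposition~\ref{prop_key} then applies to every
$T$. Consider the event
\[
E_T=\bigl\{T-\Delta\le\tau\le T,\ |\xi_\tau|_{y_\tau}=H(\tau)\bigr\}.
\]
On $E_T$ we have $M_T=M_\tau$, and $\Pi_\tau=\Xbar(z_\tau)^{-1/2}+\cO(\Delta)$
by~\eqref{P1} and~\eqref{P2}. Hence $\Sigma_\tau=I+\cO(\Delta)$ and
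$\|\Pi_\tau\xi_\tau\|=(1+\cO(\Delta+h))H(\tau)$. Furthermore $H(\tau)\ge H(T)$,
$\Sigma_0\ge0$ and $\Pi_0\xi_0=\cO(\delta\e^{-cT})$. Writing $H=H(T)$, we deduce
from Proposition~\ref{prop_key} that on $E_T$
\[
\sigma\|M_T\|\ge(1-\theta)H-C_1\delta\e^{-cT},\qquad
[M]_T\le(1+\theta)I,\qquad\text{where }\theta=C_1(\Delta+H),
\]
with a constant $C_1\ge1$ independent of $K$.

Choose $K=2C_1$, so that $C_1\delta\e^{-cT}=(H-h)/2$, and require
$C_1(\Delta_0+h_0+K\delta_0)\le1/8$. Then
\[
\frac{\sigma\|M_T\|}{\sqrt{1+\theta}}
\ge\bigl[1-2C_1(\Delta+H)\bigr]H-\frac{H-h}2
\ge\bigl[1-2C_1(\Delta+h)\bigr]h,
\]
because the middle expression is nondecreasing in $H\in[h,h+K\delta_0]$.
Lemma~\ref{l_tail} yields
\[
\fP(E_T)\le(1-2\gamma)^{-n/2}
\exp\Bigl\{-\gamma\bigl[1-4C_1(\Delta+h)\bigr]\frac{h^2}{\sigma^2}\Bigr\}.
\]
The event in~\eqref{upper} is covered by the events $E_{j\Delta}$,
$1\le j\le\lceil t/(\Delta\eps)\rceil$, together with
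$\{\tau\le t/\eps,\ \|\eta_\tau\|=h\}$. For $\eps\le2c_1$, the last event has
probability at most $\lceil t/\eps\rceil\e^{m/4}\e^{-h^2/2\sigma^2}$ by
Corollary~\ref{cor_eta}. Adding these bounds gives~\eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}, Parts~{\rm(a)} and~{\rm(c)}]
Part~(a) is the case $\delta=0$. For Part~(c), apply~\eqref{upper} with $h-h^2$
in place of $h$. Since $K\delta_0\le1$, we have $h-h^2+K\delta\e^{-cs}\le h$ for
all $s\ge t_1/\eps$. Thus~\eqref{thm_c} holds with any $C\ge4C_1+2$.
\end{proof}

\subsection{Lower bound}

We use two classical facts. By the Dambis--Dubins--Schwarz
theorem~\cite[Section~3.4.B]{KS}, a real continuous local martingale with
$N_0=0$ can be written as $N_s=B_{[N]_s}$, where $B$ is a standard Brownian
motion on a possibly enlarged probability space. The Bachelier--L\'evy formula
(see~\cite{Lerche} or~\cite[Section~3.5.C]{KS}) states that, for
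$\alpha,\beta,u_0>0$,
\begin{equation}\label{BL}
\fP\{\exists\,u\le u_0\colon B_u\ge\alpha+\beta u\}
=\Phi\Bigl(\frac{-\alpha-\beta u_0}{\sqrt{u_0}}\Bigr)
+\e^{-2\alpha\beta}\,\Phi\Bigl(\frac{\beta u_0-\alpha}{\sqrt{u_0}}\Bigr),
\end{equation}
where $\Phi$ is the standard normal distribution function. For
$\beta=\alpha/u_0$, this is at least $\frac12\e^{-2\alpha^2/u_0}$.

\begin{proof}[Proof of Theorem~\ref{thm}, Part~{\rm(b)}]
Here $\delta=0$ and $H\equiv h$. Let $T=(t\wedge1)/\eps$, so that $q=\e^{-cT}$
and $T\wedge1=\cO(1-q)$. We claim that
\begin{equation}\label{lower}
\fP\{\tau_{\cB(h)}<T\}\ge\tfrac12\e^{-\kappa^-h^2/\sigma^2}-R(T).
\end{equation}
We may assume $R(T)<1$, which implies the hypothesis of
Proposition~\ref{prop_key}.

By Lemma~\ref{l_P}, there is a deterministic unit vector $w$ with
$\langle w,\Sigma_0w\rangle\le q$. Put $N_s=\langle w,M_s\rangle$ and
$a_s=\langle w,\Sigma_sw\rangle=\cO(1)$, and suppose that $\tau\ge T$. For
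$s\le T$, \eqref{key1} and the Cauchy--Schwarz inequality give
\[
\sigma N_s\le\sqrt{a_s}\,|\xi_s|_{z_s}+\cO(h^2)\le\frac h2(1+a_s)+\cO(h^2).
\]
By~\eqref{key2} we have $a_s=a_0+[N]_s+\cO((1-q)h)$, where $a_0\le q$ and
$a_T=1$. Hence there is a constant $C_2$ such that, for all $s\le T$,
\[
N_s<\alpha+\frac h{2\sigma}[N]_s\qquad\text{and}\qquad[N]_T\ge u_0,
\]
where
\[
\alpha=\frac h{2\sigma}(1+q)(1+C_2h),\qquad u_0=(1-q)(1-C_2h).
\]
Take $h_0\le1/(5C_2)$, and write $N_s=B_{[N]_s}$. Since
$\beta:=\alpha/u_0\ge h/2\sigma$, we have shown that $\tau\ge T$ forces
$B_u<\alpha+\beta u$ for all $u\le u_0$. Therefore~\eqref{BL} gives
\[
\fP\{\tau<T\}\ge\frac12\exp\Bigl\{-\frac{h^2}{2\sigma^2}\,
\frac{(1+q)^2}{1-q}\,\frac{(1+C_2h)^2}{1-C_2h}\Bigr\}
\ge\frac12\e^{-\kappa^-h^2/\sigma^2}
\]
for any $C\ge4C_2$. If $\tau<T$, then either $\tau=\tau_{\cB(h)}$ or
$\|\eta_\tau\|=h$. So Corollary~\ref{cor_eta} proves~\eqref{lower}.

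Finally, $\kappa^-=\cO(1/(T\wedge1))$, so that
$c_1/(\eps(T\wedge1))\ge2\kappa^-$ for small $\eps$. Together with
$\lceil T\rceil\le2/\eps$, this gives
$R(T)\le(2/\eps)\,\e^{m/4}\,\e^{-2\kappa^-h^2/\sigma^2}$. Since $T\le t/\eps$,
\eqref{lower} implies~\eqref{thm_b}.
\end{proof}

\end{document}
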